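\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\wstep}[1]{\xRightarrow{#1}}
\newcommand{\wsim}{\preccurlyeq}

\title{Simulation Over One-Counter Nets, One Slope at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hofman, Lasota, Mayr and Totzke proved that strong and weak simulation preorder
on one-counter nets are PSPACE-complete. We give a short, self-contained proof
of the upper bound. It treats weak simulation directly, by one induction along a
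list of slopes, with no reduction to strong simulation and no ordinal
approximants.
\end{abstract}

\section{Introduction}\label{sec:intro}

A one-counter net (OCN) has a finite control and a counter ranging over the
natural numbers. A transition may be blocked because the counter is too small,
but never because it is too large. This monotonicity does not by itself make
behavioral comparisons decidable. Strong bisimilarity of OCNs can be decided in
polynomial space~\cite{BGJ14}, but weak bisimilarity~\cite{May03} and trace
inclusion~\cite{HMT13} cannot be decided at all. Simulation, too, is undecidable
once both systems may test for zero~\cite{JMS99}.

Abdulla and \v{C}er\={a}ns~\cite{AC98} showed that strong simulation between
OCNs is decidable. The geometric proofs in~\cite{JMS99,JKM00} rest on the
\emph{Belt Theorem}: for each pair of control states, the border between
simulation and non-simulation runs inside a straight strip. Hofman, Lasota, Mayr
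and Totzke~\cite{HLMT13,HLMT16} bounded the widths and slopes of these strips
polynomially by means of a \emph{slope game} with many phases. This gave a
PSPACE algorithm, matching the lower bound of Srba~\cite{Srb09}. Later,
Jan\v{c}ar, Osi\v{c}ka and Sawa~\cite{JOS23} gave a simplified proof for strong
simulation, which first shows geometrically that belts exist and then bounds
their parameters.

Weak simulation adds the difficulty that a single answer may raise the counter
by an arbitrary amount. It was shown decidable in~\cite{HMT13} and placed in
PSPACE in~\cite{HLMT13,HLMT16}. The argument passes to an extended model, the
$\omega$-nets, introduces approximants indexed by two ordinals, and encodes
successive approximants as instances of strong simulation whose sizes must then
be controlled. We know of no other published route to the weak case.

\subsubsection*{Our contribution.}
We prove the PSPACE upper bound for weak simulation, and with it the one for
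strong simulation, in a single pass. Two changes make the proof short.

First, we obtain the Belt Theorem by induction along the sorted list of possible
slopes. The induction hypothesis is a pair of linear inequalities about the
preorder itself. Each step (Lemma~\ref{lem:step}) then needs only a game with
one fixed slope that stops at its first cycle.

Second, we bound the vertical belts of \emph{weak} simulation beforehand, by a
direct shifting argument (Lemma~\ref{lem:vertical}). After that, an unbounded
increase of the counter is just one more way of winning the finite game, and the
whole reduction from weak to strong simulation can be dropped. The table
compares the three proofs.

\begin{center}\small
\begin{tabular}{|l|p{5.4cm}|p{5.8cm}|}
\hline
 & belts & weak steps\\ \hline
\cite{HLMT16} & multi-phase slope game, with separate strategy transfers for the
two players & $\omega$-nets, ordinal approximants, iterated reduction to strong
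simulation\\ \hline
\cite{JOS23} & geometric existence proof, followed by quantitative bounds &
the proof is for strong simulation\\ \hline
here & Lemma~\ref{lem:step}, applied once per slope & the same lemma, with
Lemmas~\ref{lem:gain}, \ref{lem:vertical} and~\ref{lem:gap}\\ \hline
\end{tabular}
\end{center}

Several ideas are taken from earlier work. Our cycle game is essentially one
phase of the slope game of~\cite{HLMT16}, which develops the games
of~\cite{AC98}. Erasing cycles from a play is called a rollback
in~\cite{HLMT16} and goes back to Ehrenfeucht and Mycielski~\cite{EM79}; see
also~\cite{AR17}. Summarizing weak steps by bounded or unbounded effects, and
relating the latter to vertical belts, is due to~\cite{HMT13,HLMT16}. Shifting
arguments akin to Lemma~\ref{lem:vertical} occur in~\cite{AAHMNT14,JOS23}.
Consistent candidates are the progress measures of energy games~\cite{BCDGR11},
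and Lemma~\ref{lem:gap} adapts the usual bound on finite credits in such games.
The last stage, guessing the belts piece by piece and exploiting their
periodicity, follows~\cite{JKM00,HLMT16}. All of this is proved here in the form
in which it is needed. The only external result used for the upper bound is
Savitch's theorem, $\mathrm{NPSPACE}=\mathrm{PSPACE}$~\cite{Sav70}.

Section~\ref{sec:result} states the results and Section~\ref{sec:prelim}
expresses weak simulation by inequalities. Section~\ref{sec:weak} contains the
Belt Theorem and the algorithm, and Section~\ref{sec:conclusion} concludes.

\section{Statement of the Result}\label{sec:result}

\begin{definition}[One-Counter Nets]
An \emph{OCN} $\net=(P,\Act,\delta)$ consists of finite sets $P$ of states and
$\Act$ of actions, and a set
$\delta\subseteq P\times\Act\times\{-1,0,1\}\times P$ of transitions. Its
\emph{configurations} are written $pm$, with $p\in P$ and $m\in\N$. A transition
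$(p,a,d,p')$ has \emph{effect} $d$ and induces the \emph{step}
$pm\step{a}p'(m+d)$ whenever $m+d\ge0$. With respect to a silent action $\tau$,
the \emph{weak steps} are given by
\[
{\wstep{\tau}}=(\step{\tau})^*
\qquad\text{and}\qquad
{\wstep{a}}=(\step{\tau})^*\step{a}(\step{\tau})^*\quad\text{for }a\neq\tau .
\]
\end{definition}

\begin{definition}
A relation $R$ between the configurations of two OCNs is a \emph{weak
simulation} if, whenever $(pm,qn)\in R$ and $pm\step{a}p'm'$, some weak step
$qn\wstep{a}q'n'$ has $(p'm',q'n')\in R$. The union $\wsim$ of all weak
simulations is itself one, and is called \emph{weak simulation preorder}.
\emph{Strong} simulation is defined with $\step{a}$ in place of $\wstep{a}$.
\end{definition}

We also use the familiar game. In each round Spoiler makes a step in the first
net and Duplicator answers by a weak step with the same action in the second. A
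player who cannot move loses, and infinite plays go to Duplicator. He wins from
$(pm,qn)$ exactly when $pm\wsim qn$: a weak simulation tells him how to answer,
and the positions reachable under a winning strategy form a weak simulation.

\begin{center}
\begin{tabular}{ll}
\multicolumn{2}{l}{\textbf{Weak Simulation Problem for OCNs}}\\ \hline
\textsc{Input:} & OCNs $\net,\net'$ and respective configurations $pm,qn$,
with $m,n$ in binary.\\
\textsc{Question:} & Does $pm\wsim qn$ hold?
\end{tabular}
\end{center}

\noindent
We reprove the main theorem of~\cite{HLMT16}, together with the description of
the preorder that accompanies it there.

\begin{theorem}\label{thm:main}
Weak simulation between OCNs can be decided in polynomial space, for counter
values given in binary.
\end{theorem}

\begin{theorem}\label{thm:semilinear}
For any two OCNs, the relation $\wsim$ is semilinear. It has a representation of
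exponential size, which can be computed with polynomial working space.
\end{theorem}

\begin{remark}
Renaming $\tau$ to a fresh action in both nets turns strong simulation into a
special case of weak simulation, so both theorems cover it. Strong simulation
between OCNs is PSPACE-hard~\cite{Srb09}. Hence both problems are
PSPACE-complete.
\end{remark}

\paragraph{Outline of the proof.}
For a pair $s$ of control states, let $f_s(m)$ be the least counter value with
which Duplicator wins when Spoiler's counter is $m$. We first show that if $f_s$
takes the value $\infty$, then it does so at a small argument. For the other
pairs we run through a polynomial list of slopes in increasing order. Given
consecutive slopes $\alpha<\beta$, a finite game shows that each $f_s$ lies below
a line of slope $\alpha$ or above a line of slope $\beta$. At the first $\alpha$
for which the former holds, $f_s$ is caught between two parallel lines.

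The algorithm guesses the vectors $(f_s(m))_s$ for $m=0,1,2,\dots$ and checks
inequalities between neighboring vectors. The deviations from the lines are
small, so they repeat after exponentially many steps, and the algorithm can stop.

\section{Preliminaries}\label{sec:prelim}

Fix OCNs $\net=(P,\Act,\delta)$ for Spoiler and $\net'=(Q,\Act,\delta')$ for
Duplicator, and put
\[
S=P\times Q,\qquad K=2|S|\ge 2 .
\]

\subsection{Monotonicity}

Adding the same natural number to both ends of a step, or of a weak step, gives
a step of the same kind. Hence the pairs $(p(m-k),q(n+l))$ with $pm\wsim qn$,
$0\le k\le m$ and $l\ge0$ form a weak simulation. For $s=(p,q)\in S$ define the
\emph{threshold}
\[
f_s(m)=\min\{n\in\N : pm\wsim qn\}\in\N\cup\{\infty\}.
\]
By the above, $f_s$ is non-decreasing, and $pm\wsim qn$ holds iff $n\ge f_s(m)$.

\subsection{Gains of Weak Steps}

For $q,q'\in Q$, $a\in\Act$ and $n\in\N$, define the \emph{gain}
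\[
E_{q,a,q'}(n)=\sup\{\,n'-n : qn\wstep{a}q'n'\,\},
\qquad\text{where }\sup\emptyset=-\infty .
\]
It is non-decreasing in $n$, and a finite gain is attained by some weak step.

\begin{lemma}\label{lem:gain}
Every finite gain lies in $[-K,K]$, and $E_{q,a,q'}(n)=E_{q,a,q'}(K)$ for all
$n\ge K$. Gains can be computed in polynomial space.
\end{lemma}

\begin{proof}
If $a=\tau$, take the graph of the $\tau$-transitions of $\net'$. Otherwise take
two copies of it, let the $a$-transitions lead from the first to the second, and
regard $q$ as a vertex of the first copy and $q'$ as one of the second. The graph
has at most $K$ vertices. The weak $a$-steps from $qn$ to state $q'$ are given by
the paths from $q$ to $q'$ that are \emph{enabled at $n$}, meaning that no prefix
has total effect below $-n$.

Call a path from $q$ a \emph{pump} if it stops at its first repeated vertex, the
cycle so closed has positive effect, and $q'$ is reachable from that vertex. If
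some pump is enabled at $n$, repeating its cycle shows that the gain is $\infty$.
If none is, then the first cycle on any enabled path from $q$ to $q'$ has effect
at most $0$. Cutting it out keeps the path enabled and does not lower its effect.
In this case the gain is the largest effect of a simple path from $q$ to $q'$
enabled at $n$, or $-\infty$ if there is none. Pumps and simple paths have length
at most $K$. So they are enabled at every $n\ge K$, and they can be enumerated in
polynomial space.
\end{proof}

\subsection{Consistent Candidates}

\begin{definition}
A \emph{candidate} $g$ is a family of values $g_s(m)\in\N\cup\{\infty\}$, for
$s\in S$ and $m\in\N$. Its \emph{column} $m$ is the vector $(g_s(m))_{s\in S}$.
It is \emph{consistent at $m$} if for every $s=(p,q)$ with $g_s(m)<\infty$ and
every $(p,a,d,p')\in\delta$ with $m+d\ge0$, there is a pair $t=(p',q')$ such that
$g_t(m+d)<\infty$ and
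\begin{equation}\label{eq:cons}
g_t(m+d)-g_s(m)\ \le\ E_{q,a,q'}\bigl(g_s(m)\bigr).
\end{equation}
It is \emph{consistent} if this holds at every $m$.
\end{definition}

\noindent
Consistency at $m$ involves only the columns $m-1$, $m$ and $m+1$.

\begin{lemma}\label{lem:least}
The thresholds $f$ form the pointwise least consistent candidate.
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:cons} says that from state $q$ with counter $g_s(m)$ there
is a weak $a$-step to some $q'n'$ with $n'\ge g_t(m+d)$. By monotonicity of weak
steps, $g$ is therefore consistent iff $\{(pm,qn): n\ge g_{(p,q)}(m)\}$ is a weak
simulation. For $g=f$ this relation is $\wsim$, the largest one.
\end{proof}

\section{Weak Simulation}\label{sec:weak}

The possible slopes and the width of our belts are
\[
\Lambda=\{\,y/x : x,y\in\N,\ 1\le x\le K,\ y\le K^2\,\}
\qquad\text{and}\qquad C=4K^6 .
\]
Note that $|\Lambda|\le K^3+1$ and that distinct elements of $\Lambda$ differ by
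at least $1/K^2$.

\begin{definition}
Let $\lambda\colon S\to\Lambda\cup\{\infty\}$. Column $m$ of a candidate $g$
\emph{fits} $\lambda$ if, for every $s\in S$,
\begin{enumerate}
\item if $\lambda_s<\infty$, then $|g_s(m)-\lambda_s m|\le C$;
\item if $\lambda_s=\infty$, then either $g_s(m)=\infty$, or $m<K$ and
$g_s(m)\le C$.
\end{enumerate}
\end{definition}

\begin{theorem}[Belt Theorem for weak simulation]\label{thm:belt}
There is a map $\lambda\colon S\to\Lambda\cup\{\infty\}$ such that every column
of $f$ fits $\lambda$.
\end{theorem}

\noindent
The proof is completed in Section~\ref{sec:proof}. We begin with the pairs of
infinite slope.

\subsection{Vertical Belts}

Let $U=\{s\in S: f_s(K)<\infty\}$. For $s\notin U$, monotonicity gives
$f_s(m)=\infty$ for all $m\ge K$.

\begin{lemma}\label{lem:vertical}
If $s\in U$, then $f_s(m)<\infty$ for all $m\in\N$.
\end{lemma}

\begin{proof}
The sets $U_m=\{s: f_s(m)<\infty\}$ form a descending chain of subsets of $S$, so
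$U_k=U_{k+1}$ for some $k\le K$. Choose $c\in\N$ with $c\ge f_t(k+1)$ for all
$t\in U_k$. We claim that
\[
R\ =\ {\wsim}\ \cup\ \{(p(m+1),q(n+c)) : pm\wsim qn,\ m\ge k\}
\]
is a weak simulation. An added pair with $m=k$ already belongs to $\wsim$, by the
choice of $c$. For an added pair with $m>k$, any step
$p(m+1)\step{a}p'(m'+1)$ has $m'\ge k$, so $pm\step{a}p'm'$ is a step as well. It
has an answer $qn\wstep{a}q'n'$ with $p'm'\wsim q'n'$, and then
$q(n+c)\wstep{a}q'(n'+c)$ leads back into $R$.

Thus $f_s(m+1)\le f_s(m)+c$ for all $m\ge k$. As $U\subseteq U_k$, the lemma
follows.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $h\in\N$ satisfy $f_t(K)\le h$ for all $t\in U$. Then every finite value
$f_s(m)$ with $s\notin U$ is at most $h+K^3$.
\end{lemma}

\begin{proof}
Let $W$ be the set of these values. They occur only for $m<K$, so $|W|\le K^2$.
It suffices to show that $W$ meets $[v-K,v-1]$ for every $v\in W$ with $v>h+K$,
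since descending from any element of $W$ then bounds it by $h+K+(K^2-1)K$.

Suppose this fails for $v$. Obtain $g$ from $f$ by subtracting $1$ from every
finite entry $f_s(m)\ge v$ with $s\notin U$. We show that each instance
of~\eqref{eq:cons} that holds for $f$ still holds for $g$, which contradicts
Lemma~\ref{lem:least}. This is clear if $f_s(m)$ was not lowered. If it was, then
$g_s(m)\ge v-1\ge K$, so by Lemma~\ref{lem:gain} the right side is unchanged and
at least $-K$. If $f_t(m+d)$ was lowered too, the left side is unchanged.
Otherwise $f_t(m+d)\le v-K-1$: for $t\notin U$ by the choice of $v$, and for
$t\in U$ because $m+d\le K$ and $h<v-K$. The left side is then at most $-K$.
\end{proof}

\subsection{Cycle Games}

\begin{definition}
Let $\alpha\ge0$ and $T\subseteq U$. The \emph{cycle game} for $\alpha$ and $T$
has the pairs in $U$ as positions, and no counters. In a round from $(p,q)$,
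Spoiler picks a transition $(p,a,d,p')\in\delta$. Duplicator then picks $q'$ such
that $(p',q')\in U$ and $e=E_{q,a,q'}(K)\neq-\infty$. The round has
\emph{effect} $(d,e)$ and leads to $(p',q')$. The first of the following rules to
apply ends the play.
\begin{enumerate}
\item If a round has $e=\infty$, or the current position (possibly the initial
one) is in $T$, then Duplicator wins.
\item A player who cannot move loses.
\item If a position occurs for the second time, the rounds between its two
occurrences form a \emph{cycle}. Let $(x,y)$ be the sum of their effects. The
cycle, and the play, are won by Duplicator if $y\ge\alpha x$, and by Spoiler if
$y<\alpha x$.
\end{enumerate}
The \emph{prolonged game} is the same game without rule~3.
\end{definition}

A cycle has at most $K$ rounds, so its effect satisfies $|x|\le K$ and
$|y|\le K^2$. The cycle game is finite, so from each position one of the players
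has a winning strategy.

\begin{lemma}\label{lem:prolong}
The winner of the cycle game from $s$ has a strategy in the prolonged game from
$s$ under which the opponent never wins by rule~1 or~2. Moreover, as long as all
effects are finite, the rounds played so far can be partitioned into cycles won
by this player and fewer than $K$ leftover rounds.
\end{lemma}

\begin{proof}
The player keeps a record of the play and applies the winning strategy to the
record. Whenever a round closes a cycle in the record, that cycle is erased. The
record thus remains a play of the cycle game that obeys the strategy, ends in the
current position and repeats no position. So the opponent never wins, every
erased cycle is won by the player, and fewer than $K$ rounds are on record.
\end{proof}

\noindent
For any $\gamma\ge0$, the sum of $e-\gamma d$ over the leftover rounds has
absolute value at most $K(K+\gamma)$.

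\subsection{Proof of the Belt Theorem}\label{sec:proof}

\begin{definition}
A pair $(p,q)\in U$ is
\begin{itemize}
\item \emph{$(\alpha,c)$-low} if $n\ge\alpha m+c$ implies $pm\wsim qn$, for all
$m,n\in\N$;
\item \emph{$\alpha$-high} if $pm\wsim qn$ implies $n\ge\alpha(m-2K)-K^2$, for
all $m,n\in\N$.
\end{itemize}
\end{definition}

\noindent
Every pair in $U$ is $0$-high, and a low pair stays low when $\alpha$ or $c$ is
increased. The next lemma is the core of the proof.

\begin{lemma}\label{lem:step}
Let $0\le\alpha<\beta$ be such that no element of $\Lambda$ lies strictly between
them. Let $c\ge K$ and $c'=c+K(K+\alpha)$. If every pair in $U$ is
$(\alpha,c)$-low or $\alpha$-high, then every pair in $U$ is $(\alpha,c')$-low or
$\beta$-high.
\end{lemma}

\begin{proof}
Let $T$ be the set of $(\alpha,c)$-low pairs. Fix $s=(p,q)\in U$ and consider the
cycle game for $\alpha$ and $T$ from $s$. Its winner will follow the strategy of
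Lemma~\ref{lem:prolong}. Given $m,n\in\N$ and a play of the prolonged game, write
$(p_k,q_k)$ for the position after $k$ rounds, and $(m_k,n_k)$ for $(m,n)$ plus
the effects of these rounds.

\medskip\noindent
\emph{Case 1: Duplicator wins.} We show that $s$ is $(\alpha,c')$-low. Let
$n\ge\alpha m+c'$. Duplicator plays the weak simulation game from $(pm,qn)$ and
runs the prolonged game alongside, so that the position after $k$ rounds is
$(p_km_k,q_kn_k)$. All cycles have $y-\alpha x\ge0$, hence
\[
n_k-\alpha m_k\ \ge\ n-\alpha m-K(K+\alpha)\ \ge\ c .
\]
If $(p_k,q_k)\in T$, this gives $p_km_k\wsim q_kn_k$, and he wins from there.
Otherwise, suppose Spoiler makes a step, using a transition $(p_k,a,d,p')$. His
strategy replies with some $q'$ and $e$. Since $m_k\ge0$ we have $n_k\ge c\ge K$,
so $e=E_{q_k,a,q'}(n_k)$ by Lemma~\ref{lem:gain}. If $e$ is finite, he makes a
weak step to $q'(n_k+e)$, and both games go on. If $e=\infty$, he makes a weak
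step to some $q'n'$ with $n'\ge f_{(p',q')}(m_k+d)$, a finite number by
Lemma~\ref{lem:vertical}, and wins from there. He is never stuck, so
$pm\wsim qn$.

\medskip\noindent
\emph{Case 2: Spoiler wins.} We show that $s$ is $\beta$-high. Suppose instead
that $pm\wsim qn$ and $n<\beta(m-2K)-K^2$.

Every cycle won by Spoiler has $y<\alpha x$, and we claim that also
$y\le\beta x$. For $x\ge0$ this is clear. For $x<0$ we have $y/x>\alpha\ge0$, so
$y/x$ belongs to $\Lambda$ and is at least $\beta$, which is the claim.
Consequently, in every play that follows her strategy,
\begin{equation}\label{eq:safe}
n_k-\beta m_k\ \le\ n-\beta m+K(K+\beta)\ <\ -\beta K .
\end{equation}

We construct an infinite such play in which $n_k\ge0$ and $p_km_k\wsim q_kn_k$
for all $k$. Assume that $k$ rounds have been constructed. By~\eqref{eq:safe} and
$n_k\ge0$ we have $m_k>K$. So the transition $(p_k,a,d,p')$ chosen by Spoiler's
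strategy induces a step from $p_km_k$, and some weak step $q_kn_k\wstep{a}q'n'$
satisfies $p'(m_k+d)\wsim q'n'$. From $m_k+d\ge K$ we get $(p',q')\in U$.
Furthermore,
\[
e\ =\ E_{q_k,a,q'}(K)\ \ge\ E_{q_k,a,q'}(n_k)\ \ge\ n'-n_k .
\]
Hence $q'$ is a legal reply, and we let Duplicator choose it. As he never wins,
$e$ is finite. Now $n_{k+1}=n_k+e\ge n'$, so the invariant is preserved.

Along this play the number of cycles tends to infinity. Each has $y-\alpha x<0$,
and there are only finitely many possible effects $(x,y)$. Therefore
$n_k-\alpha m_k\to-\infty$. But the play avoids $T$, so by hypothesis every
$(p_k,q_k)$ is $\alpha$-high. This gives $n_k-\alpha m_k\ge-2K\alpha-K^2$ for all
$k$, a contradiction.
\end{proof}

\begin{remark}
In Case~2, Spoiler's cycles may increase both counters, so her strategy need not
exhaust Duplicator's counter. This is the situation in which the slope game
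of~\cite{HLMT16} starts another phase. Here the hypothesis that the remaining
pairs are $\alpha$-high settles it at once.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:belt}]
List $\Lambda$ as $0=\alpha_0<\alpha_1<\dots<\alpha_r=K^2$, where $r\le K^3$, and
put $c_i=K+2K^3i$. Then $c_i+K(K+\alpha_i)\le c_{i+1}$. Every pair in $U$ is
$\alpha_0$-high. By induction and Lemma~\ref{lem:step}, for each $i<r$,
\begin{equation}\label{eq:dichotomy}
\text{every pair in $U$ is $(\alpha_i,c_{i+1})$-low or $\alpha_{i+1}$-high.}
\end{equation}
Indeed, \eqref{eq:dichotomy} implies the hypothesis of the lemma for
$\alpha_{i+1}$ and $c_{i+1}$. For $\alpha=\alpha_r$ the lemma applies with every
$\beta>\alpha_r$. No $s\in U$ is $\beta$-high for all of these, because
$f_s(2K+1)$ is finite. So every pair in $U$ is $(\alpha_r,c_{r+1})$-low.

For $s\in U$, let $i$ be least such that $s$ is $(\alpha_i,c_{i+1})$-low, and put
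$\lambda_s=\alpha_i$. Then $s$ is also $\alpha_i$-high, trivially if $i=0$ and
by~\eqref{eq:dichotomy} for $i-1$ otherwise. Since $2K\alpha_i+K^2\le3K^3$ and
$c_{r+1}+1\le3K^6$, we obtain
\[
\lambda_sm-3K^3\ \le\ f_s(m)\ \le\ \lambda_sm+3K^6
\qquad\text{for all }m\in\N .
\]
For $s\notin U$ put $\lambda_s=\infty$. Lemma~\ref{lem:gap} with $h=K^3+3K^6$
bounds the finite values of $f_s$ by $2K^3+3K^6\le C$.
\end{proof}

\subsection{Locality}

Fix any map $\lambda\colon S\to\Lambda\cup\{\infty\}$. If column $m$ of $g$ fits
$\lambda$, its \emph{offsets} are the numbers $o_s(m)=g_s(m)-\lambda_sm$ for the
pairs $s$ with $\lambda_s<\infty$. The \emph{profile} of $g$ at $m$ consists of
the offsets of columns $m$ and $m+1$. Each offset lies in $[-C,C]$ and is a
multiple of $1/x$, where $x\le K$ is the denominator of $\lambda_s$. A profile
has at most $2|S|=K$ entries, so there are at most $L$ profiles, where
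\[
L=(2CK+1)^K .
\]
We also put $M_0=3CK^2$.

\begin{lemma}[Locality]\label{lem:local}
Let $m\ge M_0$, and let columns $m-1,m,m+1$ of $g$ fit $\lambda$. Whether $g$ is
consistent at $m$ depends only on $\lambda$ and the offsets of these three
columns, and not on $m$.
\end{lemma}

\begin{proof}
As $m>K$, all transitions of $\net$ are to be checked, and the finite entries of
the three columns are those of the pairs with finite slope. It remains to
consider~\eqref{eq:cons} for two such pairs $s$ and $t$.

If $\lambda_s=0$, then $g_s(m)=o_s(m)$. Otherwise $g_s(m)\ge m/K-C\ge K$, and the
right side is $E_{q,a,q'}(K)$. Either way the right side is determined by
$\lambda$ and the offsets. The left side equals
\[
(\lambda_t-\lambda_s)\,m\ +\ \bigl(\lambda_td+o_t(m+d)-o_s(m)\bigr).
\]
If $\lambda_t=\lambda_s$, it is determined as well. If not, the first summand has
absolute value at least $m/K^2\ge3C$ and the second at most $K^2+2C$. The left
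side is then above $K$ if $\lambda_t>\lambda_s$, and below $-K$ if
$\lambda_t<\lambda_s$. This decides the comparison, because the right side is
infinite or lies in $[-K,K]$.
\end{proof}

\subsection{Deciding and Characterizing Weak Simulation Preorder}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the question be whether $p_0m_0\wsim q_0n_0$. Put $M_1=\max(M_0,m_0)$ and
$M=M_1+L+1$. Consider the following nondeterministic algorithm.
\begin{enumerate}
\item Guess a map $\lambda\colon S\to\Lambda\cup\{\infty\}$.
\item Guess columns $0,1,\dots,M$ of a candidate $g$, one after another and each
fitting $\lambda$. Store only the latest three.
\item Along the way, check that $g$ is consistent at $0,1,\dots,M-1$ and that
$g_{(p_0,q_0)}(m_0)\le n_0$. Accept if all checks succeed.
\end{enumerate}
The column index and all finite entries are at most $K^2M+C$, a number with
polynomially many bits. By Lemma~\ref{lem:gain} the checks take polynomial space.
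By Savitch's theorem it remains to prove correctness.

If $p_0m_0\wsim q_0n_0$, the algorithm accepts by guessing $f$ and its slopes,
according to Theorem~\ref{thm:belt} and Lemma~\ref{lem:least}.

Conversely, take an accepting run. Two of the $L+1$ indices $M_1,\dots,M-1$, say
$i<j$, have the same profile. Let $\ell=j-i$. For $\lambda_s<\infty$, the number
$\lambda_s\ell=g_s(j)-g_s(i)$ is a non-negative integer, and the equation
\[
g_s(m)=g_s(m-\ell)+\lambda_s\ell
\]
holds for $m=j$ and $m=j+1$. Discard the columns after $j+1$ and define new ones
by this equation, with $g_s(m)=\infty$ where $\lambda_s=\infty$. All columns of
the resulting candidate fit $\lambda$, and its offsets have period $\ell$ from
column $i$ on. It is consistent at every $m\le j$, as the algorithm has checked.
For $m>j$, Lemma~\ref{lem:local} reduces consistency at $m$ to consistency at
$m-\ell$. So $g$ is consistent, and Lemma~\ref{lem:least} yields
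$f_{(p_0,q_0)}(m_0)\le g_{(p_0,q_0)}(m_0)\le n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semilinear}]
Take $\lambda$ from Theorem~\ref{thm:belt}, and let $o$ denote the offsets of
$f$. Choose $M_0\le i<j\le M_0+L$ at which $f$ has the same profile, and let
$\ell=j-i$. Let $(u,v)$ be either $(i,j)$ or $(j,i)$. Define $g$ to agree with
$f$, except that
\[
g_s(u+k)=f_s(u)+f_s(v+k)-f_s(v)\qquad\text{for }s\in U\text{ and }k\ge0 .
\]
These are natural numbers because $f_s$ is non-decreasing. Column $u+k$ of $g$
has the offsets $o(v+k)$. In particular, $g$ agrees with $f$ up to column $u+1$,
so it is consistent at all $m\le u$. It is consistent at $u+k$ for $k\ge1$ by
Lemma~\ref{lem:local}, since $f$ is consistent at $v+k$. Hence $g\ge f$, that is,
$o(v+k)\ge o(u+k)$ for all $k\ge0$. The two choices of $(u,v)$ together give
equality, so
\[
f_s(m+\ell)=f_s(m)+\lambda_s\ell\qquad\text{for all }s\in U\text{ and }m\ge i .
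\]
For $s=(p,q)$, the set $\{(m,n):pm\wsim qn\}$ is therefore a union of linear
sets, one for each $m<j$ with $f_s(m)<\infty$. That set has base $(m,f_s(m))$ and
period $(0,1)$, and if $m\ge i$ it has the further period $(\ell,\lambda_s\ell)$.
This representation has exponential size.

Finite thresholds satisfy $f_s(m)\le K^2m+C$, so Theorem~\ref{thm:main} lets us
compute $f_s(m)$ for any $m\le M_0+L+1$ in polynomial space. For $s\in U$, the
slope $\lambda_s$ is the unique element of $\Lambda$ within $1/(3K^2)$ of
$f_s(M_0)/M_0$. We can thus find $i$ and $j$ by exhaustive search and print the
linear sets one at a time.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reproved the PSPACE upper bound and the effective semilinearity of weak
and strong simulation on one-counter nets. Once the pairs with an infinite
threshold are set aside, a single lemma about a first-cycle game produces all
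belts, in order of increasing slope, and it handles weak steps directly.

We have not optimized constants. For strong simulation, \cite{HLMT16} bounds the
belt parameters linearly in the number of pairs of states, whereas our width is
$O(K^6)$. This makes no difference to Theorems~\ref{thm:main}
and~\ref{thm:semilinear}.

The argument relies on monotonicity in both counters. If Spoiler may test for
zero, strong simulation is still decidable~\cite{AAHMNT14}, but the sets $U_m$ of
Lemma~\ref{lem:vertical} need no longer form a chain. We leave open whether the
induction over slopes can be adapted to give complexity bounds in that setting.

\end{document}
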